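\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\G}{\mathcal{G}}

\begin{document}

\title[Pseudogroups and compact foliations]{Pseudogroups, compact foliations and Morita equivalence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The holonomy of a foliation is a pseudogroup, well defined up to Morita equivalence.
Haefliger's realization problem asks which Morita classes come from foliations of closed manifolds.
His condition of compact generation is necessary but is known not to be sufficient.
We give a necessary and sufficient condition, valid for all smooth pseudogroups in all dimensions, in terms of finite diagrams in the pseudogroup.
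It follows that realizability is a property of the abstract inverse semigroup, and that compact generation does suffice for real-analytic pseudogroups whose Cayley graphs are uniformly hyperbolic.
\end{abstract}

\maketitle

\section{Introduction}

An atlas between two spaces can be treated as an algebraic object.
Wagner axiomatized the operation $xy^{-1}z$ on its charts, and Lawson \cite{L} proved that the resulting structures, the generalized heaps, are the same thing as the bimodules by which Steinberg \cite{S} defines Morita equivalence of inverse semigroups.
The corresponding theory for abstract pseudogroups is developed in \cite{LR}.
In geometry, this equivalence relation is met above all in the study of foliations.
The holonomy pseudogroup of a foliation depends on the choice of a transversal, and only its Morita class belongs to the foliation itself.
In this paper we determine which Morita classes arise from foliations of closed manifolds.

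By a {\em pseudogroup} on a space $T$ we mean an inverse semigroup $S$ of homeomorphisms between open subsets of $T$ which contains the identity map of each open set and is closed under compatible unions.
A pseudogroup $S_1$ on $T_1$ is {\em Morita equivalent} to $S$ if there is a set $H$ of partial homeomorphisms from $T_1$ to $T$, with open domains covering $T_1$ and open images covering $T$, such that
$$SHS_1\subseteq H,\qquad HH^{-1}\subseteq S,\qquad H^{-1}H\subseteq S_1 .$$
Such an atlas $H$ is a generalized heap.
Geometers call it a Haefliger equivalence, and in the smooth setting they require it to consist of diffeomorphisms.

Haefliger \cite{H1,H2} observed that the holonomy pseudogroup of a compact foliated manifold is {\em compactly generated}.
This means that some relatively compact open set meets every orbit, and that the restriction of the pseudogroup to this set is generated by finitely many elements, each of which extends in the pseudogroup to a neighbourhood of the closure of its domain.
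He raised the {\em realization problem}: which pseudogroups are equivalent to the holonomy pseudogroup of a compact foliated manifold?
Meigniez realized families of subgroups of solvable Lie groups \cite{M1} and proved that compact generation is sufficient for taut pseudogroups of dimension one \cite{M3}.
However, he also found a compactly generated pseudogroup on the line which is not realizable \cite{M2}.
We know of no earlier condition that is both necessary and sufficient for general pseudogroups.

The condition we give can be described as follows.
A finite set of elements of $S$ determines a Cayley graph at each point of $T$.
Compact generation says that these graphs can be chosen to be connected, and to remain connected when all the domains are shrunk to relatively compact subsets.
In the same way, a finite commutative diagram of elements of $S$ determines a simplicial complex at each point of $T$.
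We say that $S$ has a {\em compact model} if these complexes can be chosen to be connected, and so that the shrinking is a homotopy equivalence on each of them.
Our main result, Theorem~\ref{main}, is that {\em a smooth pseudogroup is realized by a foliation of a closed manifold if and only if it has a compact model.}
When $T$ is only locally compact and finite-dimensional, the same condition characterizes the holonomy pseudogroups of compact foliated spaces.
No invariant metric or other transverse structure is assumed, and the groupoid of germs need not be Hausdorff.

The criterion does not mention differentiability, and so realizability turns out to be independent of the smooth structure.
For real-analytic pseudogroups, it can be restated in terms of the Rips complexes of systems of compact generation.
In that form it shows that compact generation is sufficient whenever the Cayley graphs are uniformly hyperbolic.
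The criterion is not an algorithm, and our construction gives no bound on the dimension of the leaves in terms of the dimension of $T$.

Our diagrams take their values in a category due to Loganathan \cite{Lo}, whose role in Morita theory is explained in \cite{FLS}.
The idea of obtaining a compact space from a self-map with relatively compact image goes back to Mather \cite{Ma}, and Casson and Gottlieb \cite{CG} proved a related result for fibrations.
The quotient in Proposition~\ref{hopf} is the one which produces Hopf manifolds and Hirsch's foliation \cite{Hi}.
The main theorem also uses a form of the nerve theorem and a selection theorem of Uspenskij, both stated where they are needed.
For foliated spaces we refer to \cite[Chapter~11]{CC}.

\section{From foliations to compact models}

We begin with the definitions and with the proof that our condition is necessary.

Throughout, $T$ is a locally compact, second countable Hausdorff space of finite covering dimension and $S$ is a pseudogroup on $T$.
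We call $S$ {\em smooth} if $T$ is a smooth manifold without boundary and $S$ consists of $C^\infty$ diffeomorphisms.
The germ of a map $f$ at $x$ is written $[f,x]$.
We write $A\Subset B$ if the closure of $A$ is compact and contained in $B$.
Connected spaces are non-empty by convention.
Topological terms applied to a poset refer to its order complex.

A {\em box} in a second countable Hausdorff space $X$ is a homeomorphism $(u,a)$ from an open subset of $X$ onto $O\times U$, where $O\subseteq\R^n$ and $U\subseteq T$ are open.
An {\em $S$-foliation} is such a space $X$ with a maximal family of boxes, covering $X$, whose changes of coordinates are locally of the form
\begin{equation}\label{form}
(v,t)\mapsto (h(v,t),s(t)),\qquad s\in S .
\end{equation}
Here $h$ is required to be {\em regular}: its partial derivatives of all orders in $v$ exist and are continuous in $(v,t)$.
The $S$-foliation is {\em smooth} if $S$ and all the maps $h$ are smooth.
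The sets $a^{-1}(t)$ are the {\em plaques}.
A map from an open subset of $X$ to $T$ is a {\em transverse chart} if it agrees locally with second components of boxes.

For $t\in T$, let $X_t$ be the set of germs $[a,x]$ of transverse charts with $a(x)=t$.
We topologize it so that, for each box, $x\mapsto[a,x]$ embeds the plaque $a^{-1}(t)$ as an open set.
Transverse charts are open maps, and so any two of their germs at $x$ differ by a unique germ of $S$.
Hence $[a,x]\mapsto x$ is a covering map from $X_t$ onto a union of leaves, and the components of $X_t$ are the holonomy coverings of these leaves.
We say that $X$ {\em realizes} $S$ if every $X_t$ is connected.

This agrees with the usual meaning of the word.
Let $S_1$ be the holonomy pseudogroup on a complete transversal $T_1$, and let $H$ consist of the partial homeomorphisms from $T_1$ to $T$ which are locally restrictions of transverse charts.
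Their domains cover $T_1$, and we have $SHS_1\subseteq H$ and $HH^{-1}\subseteq S$.
The remaining requirements for a Morita equivalence are that their images cover $T$ and that $H^{-1}H\subseteq S_1$.
Together these say exactly that every $X_t$ is connected.
Conversely, a Morita equivalence from the holonomy pseudogroup of a foliated space to $S$ may be composed with the foliation charts, and this gives an $S$-foliation realizing $S$.

We turn to the algebraic side.
The category $L(S)$ has as objects the open subsets of $T$, that is, the idempotents of $S$.
An arrow from $U$ to $V$ is an element of $S$ with domain $U$ and image contained in $V$.
A {\em diagram} $D$ is a functor from a finite poset $I$ to $L(S)$.
It thus consists of open sets $U_i$, possibly empty, and elements $s_{ji}\colon U_i\to U_j$ of $S$ for $i\le j$, such that
$$s_{ii}=1_{U_i}\quad\text{and}\quad s_{kj}s_{ji}=s_{ki}.$$
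The {\em stalk} $D_t$ at $t\in T$ is the set of pairs $(i,g)$, where $g$ is a germ of $S$ with source $t$ and target in $U_i$.
It is partially ordered by putting $(i,g)\le(j,s_{ji}g)$ whenever $i\le j$.
A {\em shrinking} $D'$ of $D$ is a diagram obtained by restricting the $s_{ji}$ to open sets $U_i'\Subset U_i$ such that $s_{ji}(U_i')\subseteq U_j'$.
A {\em compact model} for $S$ is a diagram $D$ together with a shrinking $D'$ such that the following hold for every $t\in T$:
\begin{description}
\item[{\rm (CM1)}] $D_t$ is connected.
\item[{\rm (CM2)}] The inclusion $D'_t\subseteq D_t$ is a homotopy equivalence.
\end{description}

This is a condition on $S$ as an abstract inverse semigroup, since $\Subset$ is the way-below relation on idempotents and germs are completely prime filters.
To compare it with Haefliger's condition, let $S_I$ be the pseudogroup on $I\times T$ generated by the maps $(i,t)\mapsto(j,s(t))$ with $s\in S$.
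It is Morita equivalent to $S$.
The posets $D'_t$ are all connected precisely when the restrictions of the $s_{ji}$ to the $U_i'$ form a system of compact generation for $S_I$.
Compact generation is therefore the part of our condition which concerns $\pi_0$.

Stalks will be compared with leaves by means of the following lemma.
Let $P$ be a poset.
A {\em good $P$-cover} of a space $Z$ is a family of contractible open sets $Z_p$, where $p\in P$, such that $Z_p\subseteq Z_q$ whenever $p\le q$ and such that $\{p\colon z\in Z_p\}$ has a least element for each $z\in Z$.

\begin{lemma}\label{nerve}
Let $(Z_p)$ be a good $P$-cover of $Z$.
\begin{enumerate}
\item $Z$ and $P$ are weakly homotopy equivalent.
\item Let $P'\subseteq P$, and let $(Z'_p)$ be a good $P'$-cover of a subspace $Z'$ with $Z'_p\subseteq Z_p$.
Then $Z'\subseteq Z$ is a weak homotopy equivalence if and only if $P'\subseteq P$ is a homotopy equivalence.
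\end{enumerate}
\end{lemma}
\begin{proof}
The map from $\operatorname{hocolim}_P Z_p$ to the order complex of $P$ is a weak equivalence because the $Z_p$ are contractible.
By \cite[Theorem~A.3.1]{Lu}, the map from the homotopy colimit of a diagram of open subsets of $Z$ to $Z$ is a weak equivalence whenever all the posets $\{p\colon z\in Z_p\}$ are contractible, as they are here.
Both maps commute with the inclusions in (2).
\end{proof}

\begin{proposition}\label{necessary}
If a compact $S$-foliation realizes $S$, then $S$ has a compact model $(D,D')$.
Moreover, $D$ may be chosen to be a shrinking of a third diagram.
\end{proposition}
\begin{proof}
Let $X$ be the $S$-foliation.
Fix finitely many boxes $(u_\lambda,a_\lambda)$ covering $X$, a metric on $X$, and $\ell>0$ such that every metric ball of radius $3\ell$ lies in one of these boxes.
Fix also a regular Riemannian metric along the leaves, and write $B(y,r)$ for the open ball of radius $r$ about $y$ in its leaf.
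By compactness, we may choose $r>0$ so that all leafwise balls of radius at most $3r$ are strongly convex and have diameter less than $\ell/2$ in $X$.

Through each $x\in X$ choose open transversals $\Sigma^1\Subset\Sigma^2\Subset\Sigma^3$ inside a level set of some $u_\lambda$.
Take them so small that $\Sigma^3$ lies within $\ell/2$ of $x$, and that every $a_\lambda$ defined at $x$ is defined and injective on $\Sigma^3$.
For $k=1,2,3$ put
$$B^k=\bigcup_{y\in\Sigma^k}B(y,kr).$$
These sets are open and $B^1\Subset B^2\Subset B^3$.
Select finitely many such triples, indexed by $\alpha$, for which the sets $B^1_\alpha$ cover $X$.

If $B^3_\alpha$ meets $B^3_\beta$, then their union lies in the domain of some $a_\lambda$.
This map is constant on each of the balls making up the two sets, and it is injective on $\Sigma^3_\alpha$ and on $\Sigma^3_\beta$.
We draw two conclusions.
There is a transverse chart $b_\alpha$ on $B^3_\alpha$ whose non-empty fibres are its balls, and each ball of $B^3_\alpha$ meets at most one ball of $B^3_\beta$.

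Let $I$ be the set of non-empty sets of indices, ordered by reverse inclusion.
For $\sigma\in I$ put $B^k_\sigma=\bigcap_{\alpha\in\sigma}B^k_\alpha$.
By the second conclusion, the maps $b_\alpha$ with $\alpha\in\sigma$ all have the same fibres on $B^3_\sigma$.
Let $b_\sigma$ be the restriction to $B^3_\sigma$ of one of them and put $U^k_\sigma=b_\sigma(B^k_\sigma)$.
If $\tau\subseteq\sigma$, there is a unique injection $s_{\tau\sigma}\colon U^3_\sigma\to U^3_\tau$ such that $b_\tau=s_{\tau\sigma}b_\sigma$ on $B^3_\sigma$.
It is locally an element of $S$ and so belongs to $S$.
We obtain diagrams $D^1,D^2,D^3$, each of the first two being a shrinking of the next.

Fix $t$.
To $p=(\sigma,[s,t])\in D^k_t$ assign the open set
$$Z^k_p=\{[s^{-1}b_\sigma,x]\colon x\in B^k_\sigma,\ b_\sigma(x)=s(t)\}\subseteq X_t .$$
It is homeomorphic to a non-empty intersection of strongly convex balls and so is contractible.
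The assignment preserves order.
The elements $p$ for which $Z^k_p$ contains a given point $[a,x]$ correspond to the non-empty subsets of $\{\alpha\colon x\in B^k_\alpha\}$, and so there is a least one.
Thus, for each $k$, we have a good $D^k_t$-cover of the same connected manifold $X_t$.
By Lemma~\ref{nerve}, the pair $(D^2,D^1)$ is a compact model.
\end{proof}

\section{From compact models to foliations}

Fix a compact model $(D,D')$ indexed by $I$.
We first thicken it to a non-compact $S$-foliation.
We then push this foliation along its leaves into a compact subset, improve the resulting map to an open embedding, and finally divide by that embedding.
If $S$ is smooth, the word `regular' is to be read as `smooth' throughout this section, and all the foliations we construct are then smooth.

\begin{lemma}\label{open}
There are an $S$-foliation $E$, an open set $E'\Subset E$ and a map $\pi\colon E\to\R^N$ with the following properties.
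\begin{enumerate}
\item $E$ is covered by boxes whose first components are restrictions of $\pi$.
\item For each $t$, the inclusion $E'_t\subseteq E_t$ is a weak homotopy equivalence between connected spaces.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\R^N$ have a basis indexed by the non-empty chains of $I$.
Let $Q_i$ be the convex hull of the basis vectors whose chains contain $i$.
A family of the sets $Q_i$ has a common point if and only if its indices form a chain.
For small $\varepsilon>0$, the same is true of their open $2\varepsilon$-neighbourhoods $O_i$ and of their open $\varepsilon$-neighbourhoods $O_i'$.
All these sets are convex.

For $v\in\bigcup O_i$, let $m(v)$ be the greatest element of the chain $\{i\colon v\in O_i\}$.
Put
$$E=\{(v,y)\colon v\in\textstyle\bigcup O_i,\ y\in U_{m(v)}\},\qquad \pi(v,y)=v,$$
and define injections
$$\kappa_i\colon O_i\times U_i\to E,\qquad \kappa_i(v,y)=(v,s_{m(v)i}(y)).$$
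Their images cover $E$ and are disjoint for incomparable indices.
If $i\le j$, then $\kappa_j^{-1}\kappa_i$ is the map $(v,y)\mapsto(v,s_{ji}(y))$ on $(O_i\cap O_j)\times U_i$.
We may therefore topologize $E$ so that the $\kappa_i$ are open embeddings.
This topology is Hausdorff, because $\pi$ is continuous and each of its fibres lies in the image of a single $\kappa_i$.
The boxes $\kappa_i^{-1}$ make $E$ an $S$-foliation satisfying (1).
The open set $E'=\bigcup\kappa_i(O_i'\times U_i')$ is relatively compact.

Each $(i,[s,t])\in D_t$ determines a lift to $E_t$ of the plaque $\kappa_i(O_i\times\{s(t)\})$, and these lifts cover $E_t$.
A family of them has a common point if and only if it is indexed by a chain in $D_t$.
In that case its intersection is a copy of the intersection of the corresponding sets $O_i$, which is convex.
These intersections form a good cover of $E_t$, indexed by the non-empty chains of $D_t$ under reverse inclusion.
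The order complex of this poset is the barycentric subdivision of that of $D_t$.
The same construction applied to $O_i'$ and $D'_t$ gives a good cover of $E'_t$.
Now (2) follows from Lemma~\ref{nerve}, (CM1) and (CM2).
\end{proof}

Let $K$ denote the closure of $E'$.
A map between $S$-foliations is called an {\em $S$-map} if, in boxes, it is locally of the form (\ref{form}) with $h$ regular.

We shall use the following case of Uspenskij's selection theorem \cite{U}.
{\em Let $Z$ be a paracompact space of finite covering dimension, let $V$ be a Banach space, and let $G\subseteq Z\times V$ be open.
If each slice $G(z)=\{c\colon (z,c)\in G\}$ is non-empty and contractible, then $G$ contains the graph of a continuous map $Z\to V$.}

\begin{lemma}\label{compress}
There is an $S$-map $\varphi$ from an open neighbourhood of $K$ into $E'$.
\end{lemma}
\begin{proof}
Let $V$ be the Banach space of continuous paths $c\colon[0,1]\to\R^N$ with $c(0)=0$.
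The restriction of $\pi$ to each leaf is a local diffeomorphism.
Hence, given $x\in E$ and $c\in V$, there is at most one path in the leaf of $x$ which starts at $x$ and projects to $\pi(x)+c$.
When this path exists we denote its endpoint by $x\cdot c$.

Suppose that $x_0\cdot c_0$ is defined, and cover the path by a finite sequence of the boxes $\kappa_i^{-1}$.
The same sequence serves to lift $\pi(x)+c$ for all $(x,c)$ near $(x_0,c_0)$.
In the coordinates of the first and last boxes we then have
\begin{equation}\label{slide}
(v,y)\cdot c=(v+c(1),s(y)),
\end{equation}
where $s\in S$ does not depend on $(x,c)$.
In particular, the set
$$G=\{(x,c)\colon x\cdot c\text{ is defined and lies in }E'\}$$
is open in $E\times V$.

Given $x$, choose $t$ and a point $z\in E_t$ above $x$.
Since $E_t$ covers the leaf of $x$, and $\pi$ is a local homeomorphism on that leaf, the slice $G(x)$ is homeomorphic to the space of paths in $E_t$ which start at $z$ and end in $E'_t$.
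This is a homotopy fibre of the inclusion $E'_t\subseteq E_t$.
By Lemma~\ref{open} it is non-empty and weakly contractible.
Being open in a Banach space, it has the homotopy type of a CW complex and so is contractible.
The space $E$ is metrizable and finite-dimensional.
The selection theorem therefore gives a continuous map $x\mapsto c_x$ whose graph lies in $G$.

Let $E_1$ be a relatively compact open neighbourhood of $K$.
There is $\eta>0$ such that $(x,c)\in G$ whenever $x\in E_1$ and $\|c-c_x\|<\eta$.
Using a sufficiently fine regular partition of unity $(\theta_k)$, we may thus replace $c_x$ on $E_1$ by a finite sum $\sum_k\theta_k(x)c_{x_k}$.
Then $x\mapsto c_x(1)$ is regular, and (\ref{slide}) shows that $\varphi(x)=x\cdot c_x$ is an $S$-map from $E_1$ to $E'$.
\end{proof}

The map $\varphi$ may be far from injective.
This can be repaired by enlarging the leaves.
We regard the product of an $S$-foliation with an open subset of a Euclidean space as an $S$-foliation, the new factor lying along the leaves.

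\begin{lemma}\label{embed}
There are an $S$-foliation $Y$ realizing $S$ and an isomorphism of $S$-foliations $\Phi$ from $Y$ onto an open subset $\Phi(Y)\Subset Y$.
\end{lemma}
\begin{proof}
In the boxes of Lemma~\ref{open} we have locally $\varphi(v,y)=(h(v,y),s(y))$.
Hence $x\mapsto(\varphi(x),\pi(x))$ is locally injective.
Cover $K$ by open sets $W_1,\dots,W_M$ on each of which it is injective.
Choose a regular map $j\colon E\to\R^M$ which does not vanish on $K$ and whose $k$th component is supported in $W_k$.
Two points of $K$ with the same image under $j$ lie in a common $W_k$.
Thus $(\varphi,\pi,j)$ is injective on $K$.

For small $u\in\R^N$, write $x+u$ for $x\cdot c$, where $c$ is the straight path from $0$ to $u$.
On a neighbourhood of $K\times\{0\}$ in $E\times\R^{N+M}$ define
$$F(x,u,w)=(\varphi(x)+u,\ \pi(x),\ j(x)+w)\in E\times\R^{N+M}.$$
In boxes this reads
$$(v,y,u,w)\mapsto(h(v,y)+u,\ s(y),\ v,\ j(v,y)+w).$$
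From the right-hand side one recovers first $v$ and $y$, and then $u$ and $w$ by subtraction.
So $F$ is a local isomorphism of $S$-foliations.
It is injective on the compact set $K\times\{0\}$, and hence on some neighbourhood of that set.

Let $B$ be an open ball about $0$ in $\R^{N+M}$ which contains $(\pi,j)(K)$.
Then $F$ maps $K\times\{0\}$ into the open set $Y=E'\times B$.
For small $\delta>0$, it therefore embeds the compact set $K\times\delta\overline{B}$ in $Y$.
Define $\Phi(x,b)=F(x,\delta b)$ for $(x,b)\in Y$.
Finally, $Y_t=E'_t\times B$ is connected by Lemma~\ref{open}.
\end{proof}

\begin{proposition}\label{hopf}
Let $Y$ be an $S$-foliation realizing $S$, and let $\Phi$ be an isomorphism from $Y$ onto a relatively compact open subset of $Y$.
Then some compact $S$-foliation realizes $S$.
\end{proposition}
\begin{proof}
Let $\Delta$ be the open unit disc in the plane.
On $Z=Y\times\Delta$ define $\Psi(y,z)=(\Phi(y),z/2)$.
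The closure $C$ of $\Psi(Z)$ in $Z$ is compact, and
$$\Psi^{n+1}(Z)\subseteq\Psi^n(C)\subseteq\Psi^n(Z).$$
Hence $\Lambda=\bigcap_n\Psi^n(Z)$ is a compact subset of $Y\times\{0\}$, and each point of $W=Z\setminus\Lambda$ has a neighbourhood disjoint from some $\Psi^n(Z)$.
Since $\Psi$ is injective, it maps $W$ into $W$.
Call two points of $W$ equivalent if one is the image of the other under a non-negative power of $\Psi$.
By injectivity again, this is an equivalence relation.
Let $X$ be the quotient.
The quotient map is open.

Given $x,x'\in W$, choose neighbourhoods $A,A'$ which are both disjoint from some $\Psi^n(Z)$.
Then $\Psi^k(A)\cap A'$ and $\Psi^k(A')\cap A$ are empty for all $k\ge n$.
If $x$ and $x'$ are inequivalent, we may shrink $A$ and $A'$ to deal with the finitely many remaining $k$.
So $X$ is Hausdorff.
All periodic points of $\Psi$ lie in $\Lambda$, and so the same argument with $x=x'$ and $k>0$ shows that the quotient map is locally injective.
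Small boxes of $W$ therefore descend to $X$.
They define an $S$-foliation, because the new changes of coordinates are locally given by powers of $\Psi$.

Each point of $W$ lies in $\Psi^n(Z)\setminus\Psi^{n+1}(Z)$ for some $n\ge0$, and so is equivalent to a point of $C\setminus\Psi^2(Z)$.
This is a compact subset of $W$.
Thus $X$ is compact.

The connected set $Y_t\times(\Delta\setminus\{0\})$ is dense in $W_t$, and the quotient map induces a continuous surjection $W_t\to X_t$.
Hence every $X_t$ is connected.
\end{proof}

We can now state the solution of the realization problem.

\begin{theorem}\label{main}
Let $S$ be a pseudogroup on a locally compact, second countable Hausdorff space of finite covering dimension.
The following are equivalent.
\begin{enumerate}
\item $S$ has a compact model.
\item $S$ is Morita equivalent to the holonomy pseudogroup of a compact foliated space.
\end{enumerate}
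If $S$ is smooth, they are also equivalent to the following.
\begin{enumerate}
\setcounter{enumi}{2}
\item $S$ is smoothly Morita equivalent to the holonomy pseudogroup of a smooth foliation of a closed manifold.
\end{enumerate}
\end{theorem}
\begin{proof}
Clearly (3) implies (2), and (2) implies (1) by Proposition~\ref{necessary}.
If (1) holds, then Lemma~\ref{embed} and Proposition~\ref{hopf} give a compact $S$-foliation realizing $S$, which proves (2).
When $S$ is smooth, this $S$-foliation is smooth and its underlying space is a closed manifold, which proves (3).
\end{proof}

\section{Morita invariance and Cayley graphs}

We say that $S$ is {\em realizable} if it satisfies the conditions of Theorem~\ref{main}.
The theorem allows us to transport smooth realizations along atlases which are not smooth.

\begin{corollary}\label{invariance}
Let $S$ and $S_1$ be smooth pseudogroups which are Morita equivalent by an atlas of homeomorphisms.
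If one is realized by a smooth foliation of a closed manifold, then so is the other.
This applies in particular if $S$ and $S_1$ are isomorphic as semigroups.
\end{corollary}
\begin{proof}
Condition (2) of Theorem~\ref{main} is preserved by such equivalences.
A semigroup isomorphism restricts to an isomorphism between the lattices of open sets, and so comes with a homeomorphism between the two Hausdorff spaces.
An element $s$ is determined by the map $e\mapsto ses^{-1}$ on idempotents.
Hence this homeomorphism conjugates one pseudogroup to the other.
\end{proof}

We next show how to obtain compact models from generators alone.
Let $\G$ be a Hausdorff \'etale groupoid with unit space $T$, source map $\mathbf{d}$ and target map $\mathbf{r}$.
Its open bisections act on $T$ and generate the {\em induced pseudogroup}.
Every pseudogroup is induced by its groupoid of germs, and this groupoid is Hausdorff when the pseudogroup is real-analytic.

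A {\em window} is a relatively compact open set $\Omega\subseteq\G$ such that $\Omega^{-1}=\Omega$ and $\mathbf{d}(\Omega)\subseteq\Omega$.
Its {\em Rips complex} $R_t(\Omega)$ at $t$ has as simplices the non-empty finite sets $\sigma$ of arrows with source $t$ such that $hg^{-1}\in\Omega$ for all $g,h\in\sigma$.
The $1$-skeleton is the {\em Cayley graph} at $t$.
For example, the germs of a system of compact generation, together with their inverses and the identity germs on its open set, form a window with connected Cayley graphs.
A pair of windows $\Omega'\Subset\Omega$ is {\em stable} if, for every $t$, the inclusion $R_t(\Omega')\subseteq R_t(\Omega)$ is a homotopy equivalence between connected complexes.

\begin{proposition}\label{rips}
Let $\G$ be a Hausdorff \'etale groupoid over $T$ whose isotropy groups are torsion-free.
If $\G$ has a stable pair of windows, then the induced pseudogroup $S$ is realizable.
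\end{proposition}
\begin{proof}
We construct a compact model from the stable pair $\Omega'\Subset\Omega$.
Since $\Omega$ is covered by finitely many bisections, there is a bound $n$ on the number of vertices of a simplex.
Below, $J$ and $J_1$ denote non-empty subsets of $\{1,\dots,n\}$.

\smallskip\noindent
(i) {\em Spaces of flags.}
A {\em flag of type $J$ at $t$} is a chain of finite sets of arrows with source $t$ whose cardinalities are the members of $J$.
The groupoid acts on flags by right multiplication.
This action is free, because an arrow which fixes a flag has finite order.
Let $Y_J$ be the set of orbits of flags of type $J$, and let $k=\max J$.

Up to right multiplication, a $k$-tuple of distinct arrows with a common source has a unique representative whose first entry is a unit.
As $\G$ is Hausdorff and \'etale, these representatives form an open and closed subset of a fibre power of $\G$, and the source map is a local homeomorphism from this subset to $T$.
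The set $Y_J$ is its quotient by the finite group of permutations preserving the initial segments with lengths in $J$, and this group acts freely.
So $Y_J$ is a locally compact Hausdorff space.
Each sufficiently small open set $C\subseteq Y_J$ has a {\em parametrization}: a continuous choice of a flag $f(y)$ at each point $y$ of an open set $U\subseteq T$, inducing a homeomorphism $U\to C$.

For $J_1\subseteq J$, passing to subflags gives a local homeomorphism $p\colon Y_J\to Y_{J_1}$.
The flags consisting of simplices define open sets
$$Y_J(\Omega')\Subset Y_J(\Omega)\Subset Y_J ,$$
and these are preserved by the maps $p$.

\smallskip\noindent
(ii) {\em The diagram.}
For each $J$ choose a finite family $\mathcal{C}_J$ of open subsets of $Y_J$ which have parametrizations and on which all the maps $p$ are injective.
Choose it together with open sets $C'\Subset C$, for $C\in\mathcal{C}_J$, which cover $Y_J(\Omega)$.
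Let $I$ consist of the pairs $(J,A)$, where $A$ is a subset of the disjoint union of the $\mathcal{C}_{J_1}$ with $J_1\subseteq J$, and $A$ meets $\mathcal{C}_J$.
Order $I$ by reverse inclusion in both entries.
For $i=(J,A)$ put
$$W_i=Y_J(\Omega)\cap\bigcap_{C\in A}p^{-1}(C),\qquad W_i'=Y_J(\Omega')\cap\bigcap_{C\in A}p^{-1}(C').$$
Then $W_i'\Subset W_i$, and $W_i$ has a parametrization $f_i$ defined on some $U_i\subseteq T$.
Let $U_i'$ correspond to $W_i'$.

If $i\le j$, then $p$ embeds $W_i$ in $W_j$ and carries $W_i'$ into $W_j'$.
By freeness, for each $y\in U_i$ there is a unique arrow $b$ from $y$ into $U_j$ such that $f_j(\mathbf{r}(b))\,b$ is a subflag of $f_i(y)$.
This relation persists when $b$ is moved slightly along a bisection.
Hence these arrows form an open bisection $b_{ji}$, and uniqueness gives $b_{kj}b_{ji}=b_{ki}$.
The elements of $S$ induced by the $b_{ji}$ form a diagram $D$, and the $U_i'$ define a shrinking $D'$.

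\smallskip\noindent
(iii) {\em The stalks.}
Define posets $P'_t\subseteq P_t$ in the same way as $D'_t\subseteq D_t$, but using arrows of $\G$ in place of germs.
To $(i,g)\in P_t$, where $i=(J,A)$, associate $(\xi,A)$ with $\xi=f_i(\mathbf{r}(g))\,g$.
This identifies $P_t$ with the set of pairs $(\xi,A)$ in which $\xi$ is a flag of simplices of $R_t(\Omega)$, of some type $J$, whose orbit lies in $W_{(J,A)}$.
The order is reverse inclusion in both entries.

For each $\xi$ there is a largest admissible set $A(\xi)$.
The map $\xi\mapsto(\xi,A(\xi))$ preserves order, and $(\xi,A(\xi))\le(\xi,A)$ for all admissible $A$.
So the projection from $P_t$ to the poset of flags of simplices is a homotopy equivalence.
The order complex of the latter is the second barycentric subdivision of $R_t(\Omega)$.
The same holds for $P'_t$ and $R_t(\Omega')$, and the two projections commute with the inclusions.
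By stability, $P'_t\subseteq P_t$ is a homotopy equivalence between connected posets.

The group of arrows from $t$ to $t$ which induce the identity germ acts freely on the order complexes of $P'_t$ and $P_t$.
The quotients are the order complexes of $D'_t$ and $D_t$.
The homotopy sequences of these coverings give (CM1) and (CM2).
\end{proof}

For smooth pseudogroups the hypothesis on torsion can be removed, and there is a converse.

\begin{theorem}\label{analytic}
Let $S$ be a smooth pseudogroup whose groupoid of germs is Hausdorff.
Then $S$ is realizable if and only if, for some non-empty finite set $I$, the groupoid of germs of $S_I$ has a stable pair of windows.
\end{theorem}
\begin{proof}
Suppose that $S$ is realizable and take $(D,D')$ as in Proposition~\ref{necessary}.
Let $\Omega$ consist of the germs of the maps $(i,y)\mapsto(j,s_{ji}(y))$ and of their inverses, and define $\Omega'$ from $D'$ in the same way.
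Since $D$ is itself a shrinking, these are windows, and $\Omega'\Subset\Omega$.
Their Rips complexes are the order complexes of the stalks, so the pair is stable.

For the converse we may replace $S$ by $S_I$, and so assume that the groupoid of germs $\G$ of $S$ has a stable pair.
Let $q=\dim T$, and let $B\subseteq GL_q(\mathbb{C})$ be the group of upper triangular matrices with positive real diagonal entries.
Let $\rho\colon\widehat T\to T$ be the quotient by $B$ of the frame bundle of the complexified tangent bundle.
Its fibre is diffeomorphic to $U(q)$, and so is compact and connected.
The groupoid $\G$ acts on $\widehat T$ through derivatives.
The action groupoid $\widehat\G$ is Hausdorff and \'etale.
The preimage of a window of $\G$ is a window of $\widehat\G$ with the same Rips complexes.
Thus $\widehat\G$ has a stable pair.

Let $g$ be a germ of finite order $m$ which fixes a point of $\widehat T$.
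Its derivative is the identity, because $B$ is torsion-free.
In local coordinates, $h=\frac1m\sum_{k=1}^m g^k$ is then invertible and satisfies $hg=h$.
So $g$ is trivial.
By Proposition~\ref{rips} and Theorem~\ref{main}, the pseudogroup induced by $\widehat\G$ is realized by a smooth foliation of a closed manifold $X$.

Composing the transverse charts with $\rho$ makes $X$ a smooth $S$-foliation.
Each $X_t$ is the union of the images of the connected spaces $X_{\hat t}$, where $\hat t\in\rho^{-1}(t)$.
Looking in a box, we see that the component of $X_t$ containing the image of $X_{\hat t}$ is locally constant in $\hat t$.
Since $\rho^{-1}(t)$ is connected, so is $X_t$.
\end{proof}

We call a family of connected graphs {\em uniformly hyperbolic} if all its members are $\delta$-hyperbolic for a single $\delta$.
For Cayley graphs, this is one of the requirements in Nekrashevych's definition of a hyperbolic groupoid \cite{N}.
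We use two standard facts from \cite[III.$\Gamma$.3.23 and III.H.1.9]{BH}.
In a $\delta$-hyperbolic graph, the finite sets of vertices of diameter at most $d$ form a contractible complex once $d$ exceeds a constant depending only on $\delta$.
A connected graph which embeds quasi-isometrically in a $\delta$-hyperbolic graph is hyperbolic, with a constant depending only on $\delta$ and the constants of the embedding.

\begin{lemma}\label{hyp}
If a Hausdorff \'etale groupoid over $T$ has a window whose Cayley graphs are connected and uniformly hyperbolic, then it has a stable pair of windows.
\end{lemma}
\begin{proof}
Let $\Omega_0$ be the window and put $U=\mathbf{d}(\Omega_0)$.
By connectedness, $U$ meets every orbit, and the increasing open sets $\Omega_0^k$ exhaust the arrows with source and target in $U$.
For large $d$, the window $\Omega'=\Omega_0^d$ has contractible Rips complexes.

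Choose a window $\Theta$ with $\Omega'\Subset\Theta$.
By compactness there is a relatively compact open set $Q$ of arrows with $\mathbf{d}(Q)=\mathbf{d}(\Theta)$ and $\mathbf{r}(\overline Q)\subseteq U$.
Then $\Omega_1=\Theta\cup Q\cup Q^{-1}$ is a window.
The compact set $\overline Q\,\overline{\Omega}_1\overline Q^{-1}$ lies in some $\Omega_0^k$.

Let $d_0$ and $d_1$ be the distances in the Cayley graphs of $\Omega_0$ and $\Omega_1$ at $t$.
For each vertex $g$ of the second graph choose $g^*\in Qg$.
This is a vertex of the first graph and $d_1(g,g^*)\le1$.
So the second graph is connected, and
$$d_1(g,h)-2\le d_0(g^*,h^*)\le k\,d_1(g,h).$$
Hence the Cayley graphs of $\Omega_1$ are uniformly hyperbolic.
A large power $\Omega$ of $\Omega_1$ therefore has contractible Rips complexes, and the pair $\Omega'\Subset\Omega$ is stable.
\end{proof}

Lemma~\ref{hyp} and Theorem~\ref{analytic} together give the following.

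\begin{theorem}
Let $S$ be a smooth pseudogroup whose groupoid of germs is Hausdorff, for instance a real-analytic pseudogroup.
If $S$ has a system of compact generation whose Cayley graphs are uniformly hyperbolic, then $S$ is realized by a smooth foliation of a closed manifold.
\end{theorem}

Actions of free groups provide a final example.
Let a finitely generated free group $F$ act on $T$ by homeomorphisms, and give $F$ the tree metric $|\gamma_1\gamma_2^{-1}|$.
Suppose that the action groupoid is compactly generated.
This means that there are an open set $U\Subset T$ and an integer $d$ such that each set $V_t=\{\gamma\colon\gamma t\in U\}$ is non-empty, and any two of its elements are joined within it by steps of length at most $d$.
Consider the window
$$\Omega=\{(\gamma,y)\colon |\gamma|\le d+1,\ y\in U,\ \gamma y\in U\}.$$
Its Cayley graph at $t$ has vertex set $V_t$.
Every vertex on a geodesic of the tree between two points of $V_t$ lies within $d/2$ of $V_t$.
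So the distance in the Cayley graph is at most the distance in the tree, and it is clearly at least $1/(d+1)$ times that distance.
The Cayley graphs are therefore uniformly hyperbolic.
By Lemma~\ref{hyp} and Proposition~\ref{rips}, the pseudogroup generated by the action is realizable, and by a closed manifold if the action is smooth.
For compact $T$ this is the familiar conclusion of the suspension construction, and for the action of $\mathbb{Z}$ on $\R$ generated by $t\mapsto t/2$ it is that of Reeb's construction.
Our argument covers both cases, and every other compactly generated action of a free group of finite rank, at once.

\end{document}
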